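\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\par}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\tl}{\triangleleft}
\newcommand{\tg}{\triangleright}

\begin{document}
\title{On the Eigenvalues of Sweedler Powers\\ of Finite-Dimensional Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

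\section{Introduction}
The power map $g\mapsto g^n$ of a group has an analogue for every Hopf algebra $H$. This is the Sweedler power $P_n=m_n\circ\Delta_n$, the $n$-fold coproduct followed by the $n$-fold product. For the group algebra of a finite group, the non-zero eigenvalues of $P_n$ are roots of unity.

The familiar numerical invariants of finite-dimensional complex Hopf algebras are similarly rigid. The antipode $S$ has finite order [R1]. The indicators $tr(S\circ P_{n-1})$ of Kashina, Montgomery and Ng [KMN] are cyclotomic integers, by a theorem of Shimizu [Sh]. The eigenvalues of $P_n$ are algebraic for semisimple Hopf algebras, and also for the pointed families [AS, BDG, G] which disproved Kaplansky's tenth conjecture. For graded connected Hopf algebras they are powers of $n$, with multiplicities computed by Aguiar and Lauve [AL]. This raises the question whether the eigenvalues of $P_n$ are algebraic for every finite-dimensional complex Hopf algebra. We know of no answer to it in the literature, nor of a place where it is posed explicitly.

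We show that the answer is negative for every $n\ge2$. If $n$ is odd, then every complex number is an eigenvalue of $P_n$ on some Hopf algebra of dimension $128$. For $n=2$ the same is true in dimension $288$, with at most one exceptional number.

Our examples are attached to representations $W$ of a free product $A*B$ of two finite groups. We prove that, away from the prime $2$, such a Hopf algebra has a Hopf order exactly when $W$ has an invariant lattice. It follows that the whole character of $W$ is algebraic over the polynomial invariants of the Hopf algebra. In particular, for infinitely many $d$ there are Hopf algebras of dimension $d$ with at least $(\frac18+o(1))(\log_2d)^2$ algebraically independent invariants. For semisimple Hopf algebras these invariants were studied in [DKS, Me], and they are all algebraic.

The last section contains some questions which we leave open.

\section{Definition and Elementary Properties of Sweedler Powers}
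All fields in this paper have characteristic zero, and all Hopf algebras from now on are finite-dimensional. Let $H$ be a Hopf algebra over $k$, and let $m_n:H^{\ot n}\to H$ and $\Delta_n:H\to H^{\ot n}$ be its iterated product and coproduct.

\begin{Definition}
The $n$-th Sweedler power of $H$ is the linear operator $P_n=m_n\circ\Delta_n$ (see e.g. [KSZ]).
\end{Definition}

Suppose that $k$ is the fraction field of a discrete valuation ring $\cO$. A Hopf order of $H$ is the $\cO$-span of a basis in which the structure constants of the product, coproduct, unit, counit and antipode all lie in $\cO$.

\begin{Proposition}\label{elem}
Let $H$ be a Hopf algebra over $k$.
\begin{enumerate}
\item If $H$ has a finite Hopf algebra filtration, then $P_n$ has the same characteristic polynomial on $H$ and on $gr\,H$.
\item If $k=\C$ and $H$ is semisimple, then the eigenvalues of $P_n$ are algebraic.
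\item If $k=\C$ and $H$ is pointed with an abelian group of grouplike elements, then the eigenvalues of $P_n$ are algebraic.
\item If $H$ has a Hopf order over $\cO$, then the eigenvalues of $P_n$ are integral over $\cO$.
\item A Hopf order contains all grouplike elements of $H$, and every algebra homomorphism $H\to k$ maps it into $\cO$.
\end{enumerate}
\end{Proposition}
\proof Parts 1 and 4 hold because $P_n$ preserves the filtration and the order, respectively.

\noindent 2. By [LR, St] there are finitely many complex semisimple Hopf algebras of each dimension. Hence every eigenvalue has a finite orbit under $Aut(\C)$.

\noindent 3. By [A], the graded Hopf algebra of the coradical filtration is the bosonization of a Nichols algebra over a finite abelian group. It is therefore defined over a cyclotomic field, and we apply part 1.

\noindent 5. The second assertion holds because the elements of an order are integral over $\cO$. The first is the second for the dual order. \qed

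\section{Hopf Algebras Attached to Free Products}
We will construct Hopf superalgebras first, and then pass to ordinary Hopf algebras. Supergroups were used in this way in [AEG, EG] to produce triangular Hopf algebras by twisting. We use exact factorizations of supergroups instead.

For a finite supergroup scheme $X$, let $O(X)$ be its algebra of functions, and let $kX=O(X)^*$. We describe linear maps by their values on points $x\in X(R)\subset R\ot kX$ and on even functions $\varphi\in R\ot O(X)$, where $R$ is a variable supercommutative algebra. With this convention, the even rules principle of [DM], the formulas contain no signs.

Let $A,B$ be finite groups, and let $W$ be a representation of $A*B$ over $k$ of dimension $N\ge1$. Let $\cA$ be the image of $kA$ in $End(W)$, and put $V=\cA\ot W$. Then $A\times B$ acts on $V$: the group $A$ by left multiplication on $\cA$, and the group $B$ on $W$. Let $U$ be the kernel of the action map $\cA\ot W\to W$, and identify $W$ with $1\ot W$. We have $V=U\oplus W$, where $U$ is $A$-stable and $W$ is $B$-stable. The action of $A$ on $V/U=W$ is the given one.

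Regard $V$ as a purely odd vector group, and form the supergroups
$$\Gamma=V\rtimes(A\times B),\qquad X=U\rtimes A,\qquad Y=W\rtimes B,$$
with multiplication $(v,g)(v',g')=(v+gv',gg')$. Multiplication $X\times Y\to\Gamma$ is an isomorphism of superschemes, since $V=U\oplus aW$ for all $a\in A$. So for points $y$ of $Y$ and $x$ of $X$ we can write uniquely
$$yx=(y\tg x)(y\tl x),\qquad y\tg x\in X,\quad y\tl x\in Y.$$
The map $y\mapsto y\tl x$ preserves each connected component of $Y$, and $x\mapsto y\tg x$ preserves each component of $X$. Moreover,
\begin{equation}\label{match}
(yz)\tl x=(y\tl(z\tg x))(z\tl x),\qquad (w,b)\tl a=(a^{-1}w,b)\quad(a\in A).
\end{equation}
Here and below, $a^{-1}w$ refers to the given action of $A$ on $W$.

Let $\cH=O(Y)\ot kX$ be the bicrossproduct of this factorization. It is a Hopf superalgebra: the construction of [T, Ma] is valid in super vector spaces (see [BD]). Its product is
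$$(\varphi\ot x)(\psi\ot x')=\varphi\psi^x\ot xx',\qquad \psi^x(y)=\psi(y\tl x).$$
If $\cH^{\ot n}$ is identified with the space of functions on $Y^n$ with values in $(kX)^{\ot n}$, then its iterated coproduct is
\begin{equation}\label{cop}
\Delta_n(\varphi\ot x)(y_1,\dots,y_n)=\varphi(y_1\cdots y_n)\bigotimes_{i=1}^n\big((y_{i+1}\cdots y_n)\tg x\big).
\end{equation}
The algebra $\cH$ acts on $O(Y)$ by $(\varphi\ot x)\cdot f=\varphi f^x$.

Denote by $\sigma$ the parity automorphism of $\cH$, and also the automorphism $(v,g)\mapsto(-v,g)$ of $\Gamma$ which induces it.

\begin{Definition}
The Hopf algebra $H(W)$ is the bosonization [R2] of $\cH$. That is, $H(W)=\cH\oplus\cH g$, where $g$ is grouplike, $g^2=1$ and $gh=\sigma(h)g$. An element $h\in\cH$ with coproduct $\sum h_1\ot h_2$ in $\cH$ has coproduct $\sum h_1g^{|h_2|}\ot h_2$ in $H(W)$.
\end{Definition}
Thus $dim\,H(W)=2|A||B|\,2^{N\,dim\cA}$.

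For $\epsilon=\pm1$ define operators $P_n^\epsilon$ on $\cH$, using the structure maps of $\cH$, by
$$P_n^+=m_n\circ\Delta_n,\qquad P_n^-=m_n\circ(I\ot\sigma\ot\cdots\ot\sigma^{n-1})\circ\Delta_n.$$

\begin{Proposition}\label{bos}
Suppose that $0\ne h\in\cH$ and $P_n^\pm h=c_\pm h$. Put $s=(c_++c_-)/2$ and $t=(c_+-c_-)/2$. Then the Sweedler power $P_n$ of $H(W)$ preserves the span of $h$ and $hg$. Its characteristic polynomial on this span is
$$(\mu-s)^2+t^2\quad\mbox{for odd $n$},\qquad \mu^2-c_+\mu+2st\quad\mbox{for even $n$}.$$
\end{Proposition}
\proof Write the $n$-fold coproduct of $h$ in $\cH$ as $\sum h_1\ot\cdots\ot h_n$ with homogeneous $h_i$. Put $D_i=|h_{i+1}|+\cdots+|h_n|$ and $D=\sum_iD_i=\sum_i(i-1)|h_i|$. For $e=0,1$ we have
$$P_n(hg^e)=\sum\prod_{i=1}^nh_ig^{e+D_i}=\sum(-1)^{(e+1)D}h_1\cdots h_n\,g^{ne+D}.$$
The products $h_1\cdots h_n$ with even $D$ add up to $sh$, and those with odd $D$ add up to $th$. Hence $P_n(h)=sh-thg$ and $P_n(hg)=shg^n+thg^{n+1}$, which gives the claim. \qed

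The representation $W$ also controls the integral forms of $H(W)$.

\begin{Theorem}\label{ord}
Let $k$ be the fraction field of a discrete valuation ring $\cO$ containing $1/2$. Then $H(W)$ has a Hopf order over $\cO$ if and only if $W$ contains an $A*B$-stable $\cO$-lattice.
\end{Theorem}
\proof If there is a stable lattice, the construction above can be carried out over $\cO$.

Conversely, let $H_\cO$ be a Hopf order. Let $\chi:H(W)\to k$ be the algebra homomorphism which equals $\varepsilon$ on $\cH$ and sends $g$ to $-1$. The operator $(I\ot\chi)\Delta$ equals $1$ on $\cH$ and $-1$ on $\cH g$. By part 5 of Proposition \ref{elem}, it preserves $H_\cO$, and $g\in H_\cO$. Therefore $H_\cO=\cH_\cO\oplus\cH_\cO g$, where $\cH_\cO=\cH\cap H_\cO$. The lattice $\cH_\cO$ is stable under conjugation by $g$, hence graded, and it is a Hopf order of $\cH$.

Put $L=O(Y)\cap\cH_\cO$. This is a Hopf order of $O(Y)$. Evaluation at any $b\in B$ maps it into $\cO$, so it is stable under conjugation by $B$.

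Let $\pi=\varepsilon\ot I:\cH\to kX$. For even $\psi\in R\ot O(Y)$ we have $\psi(\varphi\ot x)=(\varphi\ot x)\psi^{x^{-1}}$. Also, $(I\ot\pi)\Delta(\varphi\ot x)=(\varphi\ot x)\ot x$ by (\ref{cop}). Thus $\psi h=\sum h_1\psi^{S\pi(h_2)}$, and so
$$\sum S(h_1)\psi h_2=\psi^{S\pi(h)},\qquad h\in\cH.$$
It follows that $L$ is stable under $\pi(\cH_\cO)$. The latter is a Hopf order of $kX$, so it contains $A$.

Finally, let $J$ be the augmentation ideal of $O(Y)$. Both groups preserve $J$. By (\ref{match}), they act on $J/J^2=W^*$ by the dual of the given representation. The image of $J\cap L$ is a stable lattice in $W^*$, and its dual is the required lattice. \qed

\section{The Eigenvalues of Sweedler Powers}
Our main result is the following.

\begin{Theorem}\label{main}
Let $n\ge2$, and let $\ell$ be a prime dividing $n^2-1$. There is a family $H_\tau$, $\tau\in\C$, of complex Hopf algebras of dimension $32\ell^2$ such that:
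\begin{enumerate}
\item If $n$ is odd, then every complex number is an eigenvalue of $P_n$ on some $H_\tau$.
\item If $n$ is even, then every complex number, with at most one exception, is an eigenvalue of $P_n$ on some $H_\tau$.
\end{enumerate}
\end{Theorem}

Before proving it, we describe the family and draw a consequence. Let $\zeta$ be a primitive $\ell$-th root of unity, and consider the idempotent matrices
$$p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad q=\begin{pmatrix}\tau&1\\ \tau(1-\tau)&1-\tau\end{pmatrix}.$$
Let $A$ and $B$ be cyclic of order $\ell$, with generators acting on $W_\tau=\C^2$ by
$$a=1+(\zeta-1)p,\qquad b=1+(\zeta-1)q.$$
We set $H_\tau=H(W_\tau)$. Here $dim\,\cA=2$, so $dim\,H_\tau=32\ell^2$.

\begin{Example}\label{ex}
{\rm The proof will give the following explicit eigenvalues. For odd $n$ and $\ell=2$, the operator $P_n$ on $H_\tau$ has the eigenvalues
$$\frac{n^2+1}{2}\pm\sqrt{-1}\,(n^2-1)\Big(\tau-\frac12\Big).$$
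For $\ell=3$, the eigenvalues of $P_2$ include both roots of
$$\mu^2-(3\tau+1)\mu+4(3\tau-1).$$}
\end{Example}

\begin{Corollary}
For every prime $r$ there is a Hopf algebra of dimension $128$ over $\Q$ which acquires no Hopf order over any discrete valuation ring of characteristic zero and residue characteristic $r$.
\end{Corollary}
\proof Take $\ell=2$ and $\tau=r^{-4}$. The eigenvalues $5\pm\sqrt{-1}(8\tau-4)$ of $P_3$ are not integral at any place above $r$. Now use part 4 of Proposition \ref{elem}. \qed

\begin{Remark}
{\rm Excluding Hopf orders by means of a non-integral invariant is an idea of Cuadra and Meir [CM]. Their examples are semisimple, and the obstruction there occurs at primes dividing the dimension.}
\end{Remark}

The proof of Theorem \ref{main} rests on two lemmas. The first expresses a product in $\cH$ as a supertrace.

\begin{Lemma}\label{trace}
Let $F\in O(Y^n)$ be even, let $x_1,\dots,x_n:Y^n\to X$ be morphisms, and let $\Theta=F\cdot x_1\ot\cdots\ot x_n\in\cH^{\ot n}$. For $y_1\in Y(R)$, define an operator $T$ on $R\ot O(Y^{n-1})$ by
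$$(Tf)(y_2,\dots,y_n)=F(y)\,f\big(y_1\tl x_1(y),\dots,y_{n-1}\tl x_{n-1}(y)\big),$$
where $y=(y_1,\dots,y_n)$. Then $(m_n(\Theta)\cdot1)(y_1)=str(T)$.
\end{Lemma}
\proof The expression $f(y_1\tl x_1,\dots,y_{n-1}\tl x_{n-1})$ is a function of $(x_1,\dots,x_n)$, so it can be paired with any element of $(kX)^{\ot n}$. Hence $T$ is defined for arbitrary $\Theta$ and depends on it linearly. It therefore suffices to consider $\Theta=h_1\ot\cdots\ot h_n$, where $h_i=\varphi_i\ot x_i$, the $\varphi_i\in R\ot O(Y)$ are even, and $x_i\in X(R)$. In this case
$$T(f_2\ot\cdots\ot f_n)=(h_1\cdot f_2)(y_1)\;(h_2\cdot f_3)\ot\cdots\ot(h_{n-1}\cdot f_n)\ot\varphi_n.$$
So $T$ is a cyclic permutation of the factors, followed by the tensor product of the operators $h_2,\dots,h_{n-1}$ and $f\mapsto(h_1\cdot f)(y_1)\varphi_n$. Its supertrace equals that of the composition of these operators,
$$f\mapsto(h_1\cdot f)(y_1)\,h_2\cdots h_{n-1}\cdot\varphi_n.$$
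This operator has rank one, and its supertrace is $(h_1\cdots h_n\cdot1)(y_1)$. \qed

Assume now that $N$ is even. Let $\omega$ be the product of the coordinates on the odd space $W$. For $c\in B$, let $\omega_c\in O(Y)$ be equal to $\omega$ on the component of $c$, and to zero on the other components.

\begin{Lemma}\label{det}
Suppose that $n$ is prime to $|B|$. Then for all $a\in A$, $b\in B$ and $\epsilon=\pm1$,
$$P_n^\epsilon(\omega_{b^n}\ot a)={\det}_W\Big(\sum_{j=0}^{n-1}\epsilon^ja^{-j}b^j\Big)\;\omega_b\ot a^n.$$
\end{Lemma}
\proof Dilations of $V$ define a $\Z$-grading of the Hopf superalgebra $\cH$, in which $U$ has degree $1$ and $W^*$ has degree $-1$. The part of degree $-N$ has the basis $\omega_c\ot a'$, $c\in B$, $a'\in A$. The components of $X$ define a grading of the algebra $\cH$ by $A$, whose homogeneous parts are subcoalgebras. Consequently
$$P_n^\epsilon(\omega_{b^n}\ot a)=\varphi\ot a^n,$$
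where $\varphi$ is a linear combination of the $\omega_c$. We find $\varphi$ by acting on $1\in O(Y)$.

We use Lemma \ref{trace}. By (\ref{cop}), for $\epsilon=1$ we must take
$$F=\omega_{b^n}(y_1\cdots y_n),\qquad x_i=(y_{i+1}\cdots y_n)\tg a.$$
For $\epsilon=-1$ we first apply $\sigma^{i-1}$ to the $i$-th factor. After the change of variables $y_i\mapsto\sigma^{i-1}y_i$, the only effect on $T$ is that each $y_i\tl x_i$ is replaced by $\sigma(y_i\tl x_i)$.

Since $\tl$ preserves components, the supertrace receives a contribution only when $y_2,\dots,y_n$ lie in the component of $y_1$. The function $F$ then vanishes unless this is the component of $b$, because $n$-th roots in $B$ are unique. So write
$$y_i=(w_i,b),\qquad y_i\tl x_i=(w_i',b),\qquad y_i\cdots y_n=(v_i,b^{n-i+1}),\qquad v_{n+1}=0.$$
By (\ref{match}),
$$w_i=v_i-bv_{i+1},\qquad w_i'=a^{-1}v_i-ba^{-1}v_{i+1}.$$

On an odd space of even dimension, the product of the coordinates is the delta function for the Berezin integral, and the supertrace of an operator is the integral of its kernel over the diagonal. Hence
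$$\varphi(w_1,b)=\int\omega(v_1)\prod_{i=1}^{n-1}\omega(w_{i+1}-\epsilon w_i')\,dw_2\cdots dw_n=\det(M)\,\omega(w_1),$$
where $M$ is the linear operator on $W^n$ given by
$$M(w_1,\dots,w_n)=(v_1,\;w_2-\epsilon w_1',\;\dots,\;w_n-\epsilon w_{n-1}').$$

It remains to compute $\det(M)$. Put $\alpha=\epsilon a^{-1}$ and $z_i=v_{i+1}-\alpha v_i$ for $1\le i\le n$. Then
$$w_{i+1}-\epsilon w_i'=z_i-bz_{i+1},\qquad z_n=-\alpha^nv_1-\sum_{j=1}^{n-1}\alpha^{n-j}z_j.$$
The changes of coordinates from $(w_i)$ to $(v_i)$, and from $(v_i)$ to $(v_1,z_1,\dots,z_{n-1})$, are unipotent. So $\det(M)$ is the determinant of the map $(z_i)_{i<n}\mapsto(z_i-bz_{i+1})_{i<n}$, computed at $v_1=0$. Unipotent row operations turn the $i$-th component of this map into
$$z_i-b^{n-i}z_n=z_i+b^{n-i}\sum_{j=1}^{n-1}\alpha^{n-j}z_j.$$
The identity $\det(1+EF)=\det(1+FE)$ for rectangular matrices now gives $\det(M)=\det(1+\sum_{j=1}^{n-1}\alpha^jb^j)$. \qed

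\begin{Remark}
{\rm Contractions in exterior algebras also produce determinants in the work of L\'opez-Neumann [L], where twisted Kuperberg invariants are identified with Reidemeister torsion. There the representation is an additional datum. In Lemma \ref{det} it is recovered from the product and coproduct alone.}
\end{Remark}

\noindent{\bf Proof of Theorem \ref{main}:} Write $[x]=1+x+\cdots+x^{n-1}$, and put $p_1=p$, $p_0=1-p$, $q_1=q$, $q_0=1-q$. On $W_\tau$ we have
$$\sum_{j=0}^{n-1}\epsilon^ja^{-j}b^j=\sum_{i,i'\in\{0,1\}}\kappa_{ii'}p_iq_{i'}=
\begin{pmatrix}\kappa_{11}\tau+\kappa_{10}(1-\tau)&\kappa_{11}-\kappa_{10}\\ (\kappa_{01}-\kappa_{00})\tau(1-\tau)&\kappa_{00}\tau+\kappa_{01}(1-\tau)\end{pmatrix},$$
where $\kappa_{ii'}=[\epsilon\zeta^{i'-i}]$. The determinant of this matrix is
\begin{equation}\label{c}
c_\epsilon=\tau[\epsilon]^2+(1-\tau)[\epsilon\zeta][\epsilon\zeta^{-1}].
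\end{equation}
Since $n\equiv\pm1$ modulo $\ell$, the pair $(a^n,b^n)$ gives the same determinant, and $a^{n^2}=a$, $b^{n^2}=b$. By Lemma \ref{det}, the non-zero element
$$h=\omega_{b^n}\ot a+\omega_b\ot a^n$$
satisfies $P_n^\pm h=c_\pm h$. So Proposition \ref{bos} applies.

By (\ref{c}), $c_+$ and $c_-$ are polynomials in $\tau$ of degree at most $1$, with real coefficients. The coefficient of $\tau$ in $c_+$ is $\beta=n^2-|[\zeta]|^2=n^2-1\ne0$.

\noindent 1. If $n$ is odd, then $s+\sqrt{-1}\,t$ is an eigenvalue of $P_n$. The polynomials $s$ and $t$ are real, and $s+t=c_+$ is not constant. Hence this eigenvalue is a non-constant linear function of $\tau$, and takes every value.

\noindent 2. If $n$ is even, fix $\mu$ and regard $\mu^2-c_+\mu+2st$ as a polynomial in $\tau$. Its linear coefficient is $-\beta\mu+\gamma$, where $\gamma$ does not depend on $\mu$. For $\mu\ne\gamma/\beta$ the polynomial is not constant, so it has a root $\tau$. Then $\mu$ is an eigenvalue of $P_n$ on $H_\tau$.

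Substituting $\zeta=-1$ with $n$ odd, or $n=2$ and $\ell=3$, in (\ref{c}) gives the formulas of Example \ref{ex}. \qed

\medskip
The eigenvalues in Theorem \ref{main} detect a single parameter of $W$. More general invariants detect its whole character.

For a complex Hopf algebra $H$ of dimension $d$, consider the $GL_d$-invariant polynomials with rational coefficients in the structure constants. Let $\Q(H)\subset\C$ be the field generated by their values on $H$. It contains the coefficients of the characteristic polynomials of all the $P_n$.

\begin{Theorem}\label{inv}
Let $W$ be a complex representation of $A*B$. Then the trace on $W$ of every element of $A*B$ is algebraic over $\Q(H(W))$.
\end{Theorem}
\proof Put $H=H(W)$, and let $k_0$ be the algebraic closure of $\Q(H)$ in $\C$. The set of Hopf algebra structures with the same invariants as $H$ is a variety defined over $k_0$. It contains a unique closed $GL_d$-orbit. This orbit lies in the closure of the orbit of $H$, and has a point $H_0$ with coordinates in $k_0$.

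By the Hilbert--Mumford theorem [K, Theorem 1.4], there are a basis of $H$ and a one-parameter subgroup $\lambda$ of $GL_d$ with $\lim_{u\to0}\lambda(u)H=H_0$. Thus the structure constants of $\lambda(u)H$ are polynomials in $u$ whose constant terms lie in $k_0$. Let $k$ be a finitely generated extension of $k_0$ over which $W$, this basis and $\lambda$ are defined.

Suppose that some trace $x$ is transcendental over $k_0$. Choose a discrete valuation ring $\cO\supset k_0$ with fraction field $k$ such that $x\notin\cO$. For $u\in k^*$ of sufficiently large valuation, the structure constants of $\lambda(u)H$ lie in $\cO$. So the form of $H(W)$ over $k$ has a Hopf order. By Theorem \ref{ord}, $W$ has a stable lattice, and hence $x\in\cO$. This is a contradiction. \qed

\begin{Corollary}\label{growth}
For every even $N\ge2$ there is a complex Hopf algebra $H$ of dimension $N\cdot4^{N+1}$ such that $\Q(H)$ has transcendence degree at least $N^2/2-N+1$.
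\end{Corollary}
\proof Let $A=\Z/2\Z$ and $B=\Z/N\Z$. Let the generator $b$ act on $W=\C^N$ by a diagonal matrix with distinct entries. Let $a=(a_{ij})$ be an involution of trace zero which is generic over $\overline\Q$. Then $dim\,\cA=2$, so $H(W)$ has the stated dimension.

The entries $a_{ij}$ are non-zero, and generate a field of transcendence degree $N^2/2$. The diagonal matrix units are polynomials in $b$. Therefore $a_{11}$, $a_{1j}a_{j1}$ and $a_{1i}a_{ij}a_{j1}$ are $\overline\Q$-linear combinations of traces of elements of $A*B$. So these traces, together with $a_{12},\dots,a_{1N}$, generate all the $a_{ij}$ over $\overline\Q$. It remains to apply Theorem \ref{inv}. \qed

\section{Concluding Remarks}
Our results suggest several questions.

\begin{Question}
Is there a single dimension in which, for every $n\ge2$, the operator $P_n$ can have a transcendental eigenvalue?
\end{Question}
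Dimension $128$ serves for all odd $n$, and dimension $288$ for all $n$ prime to $3$. Our argument needs $n$ to be prime to $|B|$, so it does not apply when $n$ is divisible by all the primes dividing the dimension.

\begin{Question}
Are the eigenvalues of $P_n$ algebraic integers for every complex semisimple Hopf algebra?
\end{Question}
By Proposition \ref{elem}, they are algebraic, and they are integral whenever there is a Hopf order at every prime. The Hopf algebras of [CM] are therefore the natural test cases.

\begin{Question}
Is the transcendence degree of $\Q(H)$ at most a constant times $(\log dim\,H)^2$ for all complex Hopf algebras $H$?
\end{Question}
Corollary \ref{growth} shows that no bound of smaller order is possible.

\end{document}
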